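# Strong approximation of stationary open ASEP by the open KPZ stationary measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple the diffusively scaled stationary height function of open ASEP on $N$ sites with the open KPZ stationary measure so that the two differ by $O(N^{-1/2}\log N)$ in the uniform norm. This order cannot be improved. The constant depends only on a bound for the boundary parameters $u,v$. It is uniform over all asymmetries $q\in[0,1]$ and all boundary rates, in both the fan and shock regions. The proof rests on a positive formula for the five-parameter stationary measure in terms of a Markov counter whose generating function has real, geometrically separated zeros.

## 1. Introduction

The *open Kardar–Parisi–Zhang* (KPZ) equation describes a random interface over $[0,\mathsf L]$ with prescribed slopes at the two ends:
$$\partial_TH=\tfrac12\partial_X^2H+\tfrac12(\partial_XH)^2+\xi,\qquad \partial_XH|_{X=0}=u,\quad \partial_XH|_{X=\mathsf L}=-v .$$
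Here $\xi$ is space-time white noise, and solutions are taken in the Hopf–Cole sense of [CS, P1]. A law is *stationary* if the evolution of $H(T,\cdot)-H(T,0)$ preserves it.

Corwin and Knizel [CK, Theorem 1.2] constructed stationary measures for $\mathsf L=1$ as subsequential limits along one two-parameter family of open ASEPs. For $u+v\ge0$ they proved convergence of the full sequence and identified the limit through its Laplace transform. Uniqueness was proved in [KM, P2]. The transform was inverted in [BKWW, BLD], and Barraquand and Le Doussal [BLD] conjectured that the resulting formula holds for all $u,v$. This was proved for $u+v>0$ by Himwich [H] and in full by Dunlap, Gu and Rosati [DGR]. Schmid and Yang [SY2] gave a second proof, and [HW] gives Laplace transforms for a range of parameters with $u+v<0$.

We write the formula on the unit interval. For $f\in C([0,1])$ and $\kappa\in(0,\infty)$ let
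$$F_\kappa(f)=\frac1\kappa\log\int_0^1e^{-\kappa f(t)}dt,\qquad F_0(f)=-\int_0^1f,\qquad F_\infty(f)=-\min f,$$
and for $\kappa\in[0,\infty]$ put
$$V_{u,v}(f)=-2vf(1)-2(u+v)F_\kappa(f).$$
Let $W,W'$ be independent standard Brownian motions. Define $\mu^\kappa_{u,v}$ as the law of $W$ after reweighting by $\exp V_{u,v}\big(\frac{W+W'}2\big)$ and normalizing.

- For $0<\kappa<\infty$, this is the diffusive rescaling to $[0,1]$ of the open KPZ stationary measure with length $\mathsf L=\kappa^2/4$ and parameters $u/\sqrt{\mathsf L},\,v/\sqrt{\mathsf L}$. The setting of [CK] is $\kappa=2$.
- For $\kappa=0$, it is Brownian motion with drift $u(1-t)-vt$.
- For $\kappa=\infty$, it is the measure proposed in [BLD] for the open KPZ fixed point.

Convergence of the lattice measures to this family is known in separate regimes. Under weakly asymmetric scaling it is proved in [CK, H, SY2] assuming Liggett's condition, and by K. Yang [Y] without that condition. For fixed $q<1$ the limit $\mu^\infty_{u,v}$ is obtained in [BWW, BZ, WY]. To our knowledge no rate has been established in these regimes, and no result treats all asymmetries together. Theorem 1.2 gives the optimal rate, uniformly in the asymmetry and the boundary rates.

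### 1.1 The open ASEP

Particles on $\{1,\dots,N\}$ jump right at rate $1$ and left at rate $q\in[0,1]$, subject to exclusion. They enter and leave at site $1$ at rates $\alpha>0$ and $\gamma\ge0$. They leave and enter at site $N$ at rates $\beta>0$ and $\delta\ge0$. Let $\pi_N$ be the stationary law of the occupation variables $\tau\in\{0,1\}^N$. For $\tau\sim\pi_N$, let $H^{(N)}\in C([0,1])$ interpolate linearly between the values
$$H^{(N)}(k/N)=N^{-1/2}\sum_{j\le k}(2\tau_j-1).$$

Let $C\ge0\ge-d$ be the roots of $\alpha z^2-(1-q-\alpha+\gamma)z-\gamma$. Let $A\ge0\ge-b$ be the roots of the same polynomial with $(\beta,\delta)$ in place of $(\alpha,\gamma)$. Thus $b=-B$ and $d=-D$ in the notation of [CK]. For $q<1$ we have $b,d\in[0,1)$ and
$$\alpha=\frac{1-q}{(1+C)(1-d)},\quad\gamma=\alpha Cd,\qquad\beta=\frac{1-q}{(1+A)(1-b)},\quad\delta=\beta Ab.\tag{1.1}$$
The *fan region* is $AC<1$, the *shock region* is $AC>1$, and *Liggett's condition* is $b=d=q$.

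When $A,C>0$, define $\kappa\in[0,\infty]$ and $u,v\in\mathbb R$ by
$$q=e^{-\kappa/\sqrt N},\qquad C=e^{-2u/\sqrt N},\qquad A=e^{-2v/\sqrt N}.$$
A slow reservoir acts like an extra stretch of lattice. To account for this, put
$$\ell_-=\frac1{\alpha+\gamma},\qquad\ell_+=\frac1{\beta+\delta},\qquad \ell=\ell_-+\ell_+,\qquad L=N+\ell,$$
$$\hat u=u-(u+v)\frac{\ell_-}L,\qquad\hat v=v-(u+v)\frac{\ell_+}L .$$

### 1.2 The counter

Let $q<1$, and write $\omega=bd$ and $\omega_k=\omega q^k$. Given two layers $\tau,\eta\in\{0,1\}^N$, set
$$g_k=\sum_{j\le k}(\tau_j+\eta_j-1),\qquad w_k=b^{\tau_k}d^{\eta_k},$$
with $0^0=1$. The *counter* is the following Markov chain $X_0,\dots,X_N$. Put $X_0=0$ and $Y_k=X_k+g_k$. At step $k$ the chain increases by one with probability
$$\frac{w_kq^{Y_{k-1}}-\omega_{k-1}}{1-\omega_{k-1}},\tag{1.2}$$
and otherwise stays put.

To see that this is well defined, suppose $0\le Y_{k-1}\le k-1$. Since $\omega\le w_k\le1$, the number (1.2) lies in $[0,1]$. It equals $1$ if $Y_{k-1}=0$ and $\tau_k=\eta_k=0$. It equals $0$ if $Y_{k-1}=k-1$ and $\tau_k=\eta_k=1$. Hence $0\le Y_k\le k$. We write $\mathbf E$ for expectation over the counter with $(\tau,\eta)$ fixed.

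**Theorem 1.1.** *For all $q,b,d\in[0,1)$ and $A,C\ge0$,*
$$\pi_N(\tau)\ \propto\sum_{\eta\in\{0,1\}^N}\mathbf E\big[A^{Y_N}C^{X_N}\big].$$

For $q=b=d=0$ one has $X_N=-\min_k g_k$, and this is the formula of Bryc and Zatitskii [BZ]. Under Liggett's condition, Bryc [Br] found a two-layer formula with polynomial weights. Schmid and Yang [SY1] expressed those weights through a birth–death chain with transition probabilities of the same shape as (1.2), and in [SY2] they analyzed it through martingale estimates for $q^{-X}$. These are the closest precursors of Theorem 1.1. Their chain reads the level sets of the path in order. The counter instead runs along the lattice, and the factors $w_k$ remove Liggett's condition. Its name refers to Morris's approximate counter [M].

### 1.3 Statement of the main result

Write $\|\cdot\|$ for the uniform norm and $d_{\rm LP}$ for the associated Lévy–Prokhorov distance.

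**Theorem 1.2.** *Let $N\ge2$, $q\in[0,1]$, $\alpha,\beta>0$ and $\gamma,\delta\ge0$, with $A,C>0$. Let $K\ge\max(1,|u|,|v|)$ and $\mu=\mu^\kappa_{\hat u,\hat v}$.*

1. **Strong approximation:** *There is a constant $\Gamma_K$, depending only on $K$, such that for every $x\ge0$ some coupling of $H^{(N)}$ and $H\sim\mu$ satisfies*
$$\mathbb P\Big(\|H^{(N)}-H\|>\Gamma_K\frac{\log N+x}{\sqrt N}\Big)\le e^{-x}.$$

2. **Optimality:** *For $N\ge N_0(K)$, every coupling satisfies*
$$\mathbb P\Big(\|H^{(N)}-H\|\ge\frac{\log N}{16\sqrt N}\Big)\ge1-e^{-\sqrt N}.$$

3. **Growing boundary parameters:** *For an absolute constant $\Gamma$,*
$$d_{\rm LP}\big(\mathrm{Law}(H^{(N)}),\mu\big)\le\Gamma\,\frac{K(K^2+\log N)}{\sqrt N}.$$

4. **Scaling limits:** *Let the five rates depend on $N$ in any way that keeps $u,v$ bounded. If $(\kappa,\hat u,\hat v)\to(\kappa_*,u_*,v_*)\in[0,\infty]\times\mathbb R^2$, then $H^{(N)}\Rightarrow\mu^{\kappa_*}_{u_*,v_*}$ in $C([0,1])$.*

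*If $\ell\le\sqrt N$, parts (1)–(3) also hold with $\mu=\mu^\kappa_{u,v}$.*

The family in [CK] has $\kappa=2$, $b=d=q$ and $\ell\to2$. For it, Theorem 1.2 replaces tightness and convergence by an analogue of the Komlós–Major–Tusnády theorem [KMT], for all real $u,v$. That the limit is stationary for the KPZ equation is the content of [CK, DGR], and is not reproved here.

Taking $x=2p\log N$ in (1), and using (2), shows that every Wasserstein distance $\mathcal W_p$, $p<\infty$, between the two laws has exact order $N^{-1/2}\log N$. Part (4) identifies all subsequential limits when $u,v$ are bounded. It covers the whole range $N^{-1/2}\ll1-q\le1$, where the limit is the fixed point measure. By (1.1), the hats can be dropped in (4) whenever $N(1-q)\to\infty$.

Part (3) gives a vanishing error for $K=o(N^{1/6})$. Some restriction on $K$ is necessary. When $u+v=0$, $\pi_N$ is a product measure and $H^{(N)}(1)$ has mean $\sqrt N\tanh(u/\sqrt N)$, while the mean under $\mu$ is $u$. So the approximation fails for $|u|\gg N^{1/3}$. We do not settle the range between these two exponents.

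**Outline.** Section 2 describes the method. Section 3 proves Theorem 1.1 and three lemmas on the counter. Section 4 deduces Theorem 1.2 from Proposition 4.1, which is proved in Section 5.

**Notation.** Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute. The symbol "const" denotes a number that does not depend on $(\tau,\eta)$. We set $\varepsilon=-\log q=\kappa/\sqrt N$. For $\mathcal S\subset C([0,1])$, $\mathcal S^\rho$ is its closed $\rho$-neighborhood.

## 2. Key ideas in proving Theorem 1.2

By Theorem 1.1, $\pi_N$ is a marginal of the uniform measure on $(\tau,\eta)$ reweighted by $e^\Phi$, where
$$\Phi=g_N\log A+\Lambda(\theta),\qquad\Lambda(t)=\log\mathbf E\,e^{tX_N},\qquad\theta=\log(AC)=-\frac{2(u+v)}{\sqrt N}.\tag{2.1}$$
The values $\Lambda(\varepsilon)$ and $\Lambda(2\varepsilon)$ can be computed exactly. The generating function of $X_N$ has real, well separated zeros, and this bounds $\Lambda''$ and $\Lambda'''$ on the whole line. We can therefore recover $\Lambda(\theta)$ by interpolation, whatever the sign of $\theta$ and however large $\theta/\varepsilon$ is.

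Next we couple the two layers with Brownian motions and compare the discrete and continuum weights, as Himwich [H] does in the fan region. For bounded $K$, the weights agree up to a factor $1+O(N^{-1/2}\log N)$ with high probability. Used directly, this gives a coupling that fails with probability of that same order. An isoperimetric inequality for $\mu$ converts the error in the weights into a displacement of the path, which gives the failure probability in part (1).

## 3. The counter and proof of Theorem 1.1

In this section $q\in(0,1)$. The case $q=0$ of Theorem 1.1 follows by continuity. Put $x_k=w_kq^{g_{k-1}}$, so that the numerator of (1.2) is $x_kq^{X_{k-1}}-\omega_{k-1}$.

### 3.1 Proof of Theorem 1.1

We use the matrix product ansatz [DEHP]. If
$$\mathsf{DE}-q\mathsf{ED}=\mathsf D+\mathsf E,\qquad\langle l|(\alpha\mathsf E-\gamma\mathsf D)=\langle l|,\qquad(\beta\mathsf D-\delta\mathsf E)|r\rangle=|r\rangle,$$
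and the products converge absolutely, then the weights $\langle l|\prod_k(\tau_k\mathsf D+(1-\tau_k)\mathsf E)|r\rangle$ solve the stationarity equations.

Let
$$\nu_k(n)=\prod_{j=0}^{n-1}\frac{1-\omega_kq^j}{1-q^{j+1}}\quad(n\ge0),\qquad\nu_k(n)=0\quad(n<0).$$
Suppose first that $AC<1$. We take the representation of Enaud and Derrida [ED], indexed by $n\ge0$. Write $(1-q)\mathsf D=1+\mathsf d$ and $(1-q)\mathsf E=1+\mathsf e$, where the nonzero entries are
$$\mathsf d_{n,n}=-bq^n,\quad\mathsf d_{n,n+1}=1-\omega q^n,\qquad\mathsf e_{n,n}=-dq^n,\quad\mathsf e_{n,n-1}=1-q^n .$$
Let $l_n=C^n\nu_0(n)$ and $r_n=A^n$. By (1.1), the three relations become
$$\mathsf{de}-q\,\mathsf{ed}=1-q,\qquad\langle l|(\mathsf e-Cd\,\mathsf d)=(C-d)\langle l|,\qquad(\mathsf d-Ab\,\mathsf e)|r\rangle=(A-b)|r\rangle,$$
and each holds entry by entry.

Expand the matrix product over paths $n+g_k$. Step $k$ has weight $1-x_kq^n$, which vanishes for a step from $0$ to $-1$. Hence
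$$\pi_N(\tau)\propto\sum_\eta A^{g_N}\sum_{n\ge0}(AC)^n\nu_0(n)\prod_{k=1}^N(1-x_kq^n).\tag{3.1}$$

For all $c\in\mathbb R$ and $n\in\mathbb Z$,
$$(1-cq^n)\nu_{k-1}(n)=(1-c)\nu_k(n)+(c-\omega_{k-1})\nu_k(n-1).$$
Indeed, both sides are affine in $c$, and they agree at $c=1$ and at $c=\omega_{k-1}$. Apply this with $c=x_kq^{X_{k-1}}$ and with $n-X_{k-1}$ in place of $n$. By (1.2) and induction on $k$,
$$\nu_0(n)\prod_{k=1}^N(1-x_kq^n)=\prod_{k=0}^{N-1}(1-\omega_k)\cdot\mathbf E\,\nu_N(n-X_N).$$
So the inner sum in (3.1) is a positive constant times $\mathbf E(AC)^{X_N}$. This proves the theorem for $AC<1$.

For fixed $q,b,d$, the stationarity equations for the claimed weights become polynomial identities in $A,C$ after multiplication by $(1+A)(1+C)$. They therefore hold for all $A,C\ge0$. The weights are nonnegative. They are not all zero, because $X_N=Y_N=0$ has positive probability when $g\equiv0$. $\square$

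### 3.2 Moments, zeros and stability

Let $\varphi_k(z)=\mathbf Ez^{X_k}$. By (1.2),
$$(1-\omega_{k-1})\varphi_k(z)=(1-\omega_{k-1}z)\varphi_{k-1}(z)+x_k(z-1)\varphi_{k-1}(qz).\tag{3.2}$$
Define
$$c_1=\frac{q-\omega}{1-q},\qquad c_2=\frac{q^2-\omega^2}{1-q^2},\qquad S=c_1+\sum_{k=1}^Nx_k,\qquad S_2=c_2+\sum_{k=1}^Nx_k^2 .$$

**Lemma 3.1.** *We have*
$$(1-\omega_{N-1})\,\mathbf Eq^{-X_N}=(q^{-1}-1)S,$$
$$(1-\omega_{N-1})(1-\omega_{N-2})\,\mathbf Eq^{-2X_N}=\tfrac12(q^{-1}-1)(q^{-2}-1)(S^2-S_2).$$

*Proof.* Both identities hold for $N=0$, with $\omega_{-j}=\omega q^{-j}$. Appending $x_N$ increases $S$ by $x_N$. It increases $S^2-S_2$ by $2x_N$ times the previous value of $S$. The induction steps are then (3.2) at $z=q^{-1}$, and (3.2) at $z=q^{-2}$ multiplied by $1-\omega_{N-2}$. $\square$

The next proof adapts the classical interlacing argument for Eulerian polynomials.

**Lemma 3.2.** *The zeros of $\varphi_N$ are real and nonpositive. The nonzero ones, $-\rho_1>\dots>-\rho_n$, satisfy $\rho_i<q\rho_{i+1}$. Consequently, for all real $t$,*
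$$|\Lambda'''(t)|\le\Lambda''(t)\le\min\Big(\frac N4,\ \frac1\varepsilon+\frac14\Big).\tag{3.3}$$

*Proof.* Suppose that $\varphi_{k-1}=z^mP(z)$, with $P(0)>0$, has the stated property. If $x_k=0$, then $\omega=0$ and $\varphi_k=\varphi_{k-1}$. Otherwise (3.2) gives $(1-\omega_{k-1})\varphi_k=z^mR(z)$, where
$$R(-\rho)=(1+\omega_{k-1}\rho)P(-\rho)-x_kq^m(1+\rho)P(-q\rho).$$
The polynomial $R$ is nonzero, has nonnegative coefficients, and has degree at most $n+1$. The case $n=0$ is clear.

For $n\ge1$, the separation of the $\rho_i$ shows that both $R(-\rho_i)$ and $R(-\rho_i/q)$ have sign $(-1)^i$. Also $R(0)\ge0$. Thus $\rho\mapsto R(-\rho)$ has a zero in $[0,\rho_1)$, and one in each interval $(\rho_i/q,\rho_{i+1})$ with $1\le i<n$. If $\deg R=n+1$, the sign at infinity gives one more zero in $(\rho_n/q,\infty)$. These are all the zeros. Consecutive ones lie on opposite sides of an interval $[\rho_i,\rho_i/q]$, which completes the induction.

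It follows that $\Lambda''(t)=\sum_i\psi(t-\log\rho_i)$, where $\psi(s)=e^s/(1+e^s)^2$. We have $|\psi'|\le\psi\le\frac14$ and $\int\psi=1$, and there are at most $N$ terms. Each superlevel set of $\psi$ is an interval, and an interval of length $l$ contains at most $l/\varepsilon+1$ of the points $t-\log\rho_i$. Integrating over the levels gives $\Lambda''\le1/\varepsilon+1/4$. $\square$

**Lemma 3.3.** *Changing one coordinate of $(\tau,\eta)$ changes $\Lambda(t)$ by at most $|t|$.*

*Proof.* Change $\tau_k$ or $\eta_k$ from $0$ to $1$, and mark the new counter with a tilde. Drive both counters with the same uniform variables. At step $k$ the probability (1.2) does not increase, and $g$ gains $1$. So $\tilde Y_k-Y_k\in\{0,1\}$. Since (1.2) is nonincreasing in $Y$, this difference stays in $\{0,1\}$ afterwards. Hence $\tilde X_N-X_N\in\{-1,0\}$. $\square$

## 4. Asymptotics of the two-layer weight and proof of Theorem 1.2

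Let $\mathbb P$ be the uniform measure on $(\tau,\eta)$. Put
$$\sigma_k=2\tau_k-1,\qquad\sigma'_k=2\eta_k-1,\qquad\sigma''_k=\sigma_k\sigma'_k,$$
and let $h,h',h''$ be their partial sums. Let $\mathbf Z=(Z,Z',Z'')$ be the diffusively scaled linear interpolations of these three walks. Then $G=(Z+Z')/2$ is the scaled version of $g$. The third walk is needed only for slow reservoirs.

The following is the main estimate. Write $\iota(t)=t$.

**Proposition 4.1.** *There is an absolute constant $R_0$ with the following property. Let $q\in(0,1)$ and $R_0(K^2+\log N)\le r\le N$. Then there are numbers $y_1,y_2=O(K)$ and an event $\mathcal G_0$ with $\mathbb P(\mathcal G_0^c)\lesssim N^2e^{-r}$, on which $\|G\|\lesssim\sqrt r$ and*
$$\Phi=\mathrm{const}+V^*(\mathbf Z)+O\Big(\frac{Kr}{\sqrt N}\Big).$$
*Here*
$$V^*(f,f',f'')=V_{\hat u,\hat v}\Big(\frac{f+f'-y_1\iota}2\Big)+y_1f'(1)+y_2f''(1).$$

Let $\mathbf W=(W,W',W'')$ be a standard three-dimensional Brownian motion. By the Cameron–Martin theorem, reweighting by $e^{V^*(\mathbf W)}$ gives $W$ the law $\mu$. Since $F_\kappa$ is $1$-Lipschitz and $|\hat u|,|\hat v|\le K$, the functional $V^*$ is $O(K)$-Lipschitz in the uniform norm.

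We use three published results.

- **Strong approximation** (Zaitsev [Z]). Fix a bounded law on $\mathbb R^3$ with mean zero and identity covariance. For every $N$, its random walk can be coupled with a standard Gaussian walk so that, for all $x\ge0$, their maximal distance over $N$ steps exceeds $\Gamma(\log N+x)$ with probability at most $e^{-x}$. The constant $\Gamma$ depends only on the law.
- **Lipschitz transport** (Fathi, Mikulincer and Shenfeld [FMS, Theorem 1]). Let $\gamma_n$ be standard Gaussian measure on $\mathbb R^n$, and let $U$ be Lipschitz. The probability measure proportional to $e^U\gamma_n$ is the image of $\gamma_n$ under a map whose Lipschitz constant is bounded in terms of that of $U$ alone.
- **Strassen's theorem** [St]. If $P(\mathcal S)\le Q(\mathcal S^\rho)+p$ for all closed $\mathcal S$, then $P$ and $Q$ have a coupling whose two components are more than $\rho$ apart with probability at most $p$.

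**Lemma 4.2.** *Let $\Psi$ be either $\Phi$ or an $O(K)$-Lipschitz functional of $\mathbf W$. For every event $\mathcal E$,*
$$\frac{\mathbb E[e^\Psi\mathbf 1_{\mathcal E}]}{\mathbb E\,e^\Psi}\le e^{O(K^2)}\,\mathbb P(\mathcal E)^{1/2}.$$

*Proof.* By the Cauchy–Schwarz and Jensen inequalities, it suffices to show that $\mathbb Ee^{2(\Psi-\mathbb E\Psi)}\le e^{O(K^2)}$. For a functional of $\mathbf W$, this is Gaussian concentration. By (2.1) and Lemma 3.3, each of the $2N$ coordinates of $(\tau,\eta)$ changes $\Phi$ by $O(K/\sqrt N)$. So for $\Phi$ it is the bounded differences inequality. $\square$

For $\Delta\ge0$ and $p\in[0,1]$, let
$$\Theta_\Delta(p)=\frac{e^{2\Delta}p}{1-p+e^{2\Delta}p}.$$
This map multiplies the odds $p/(1-p)$ by $e^{2\Delta}$. It is increasing and $e^{2\Delta}$-Lipschitz, and $\Theta_\Delta(p)\le p+\Delta$.

**Lemma 4.3.** *There is $\Gamma'_K$, depending only on $K$, such that $\Theta_\Delta(\mu(\mathcal S))\le\mu(\mathcal S^{\Gamma'_K\Delta})$ for all closed $\mathcal S$ and all $\Delta\ge0$.*

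*Proof.* The density of $\mu$ with respect to Wiener measure is proportional to $e^U$, where
$$U(f)=\log\mathbb E\exp V_{\hat u,\hat v}\big((f+W')/2\big)$$
is $3K$-Lipschitz. Let $J_n:\mathbb R^n\to C([0,1])$ send a vector to the linear interpolation of its partial sums divided by $\sqrt n$. This map is $1$-Lipschitz.

Let $\mu_n$ be the image under $J_n$ of the probability measure proportional to $e^{U\circ J_n}\gamma_n$. By [FMS], $\mu_n$ is the image of $\gamma_n$ under a map with Lipschitz constant $\Gamma''_K$ depending only on $K$. With $\mathcal N$ the normal distribution function, Gaussian isoperimetry gives
$$\mu_n(\mathcal S^\rho)\ge\mathcal N\big(\mathcal N^{-1}(\mu_n(\mathcal S))+\rho/\Gamma''_K\big)$$
for every Borel set $\mathcal S$.

Polygonal approximation of $W$ and dominated convergence give $\mu_n\Rightarrow\mu$. Apply the inequality to a small open neighborhood of the closed set $\mathcal S$, let $n\to\infty$, and then shrink the neighborhood. This gives the same inequality for $\mu$. Finally, the derivative of $\log\frac{\mathcal N}{1-\mathcal N}$ exceeds $1/2$ everywhere, so $\Gamma'_K=4\Gamma''_K$ works. $\square$

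*Proof of Theorem 1.2 (1) and (3).* For each $f$, $F_\kappa(f)$ is continuous in $\kappa\in[0,\infty]$, and $|F_\kappa(f)|\le\|f\|$. By dominated convergence, $\mu^\kappa_{u,v}$ is continuous in $(\kappa,u,v)$ in total variation. The law $\pi_N$ is continuous in $q$. The inequalities for closed sets proved below therefore pass to $q\in\{0,1\}$, with $K+1$ in place of $K$. So assume $q\in(0,1)$.

Let $r=R(K^2+\log N+x)$, where $R\ge R_0$ is a large absolute constant. For part (3) take $x=0$.

Suppose first that $r>N$. Then (3) is trivial. Also $\|H^{(N)}\|\le\sqrt N\le r/\sqrt N$. By Lemma 4.2,
$$\mu\big(\|H\|>3r/\sqrt N\big)\le\mu\big(\|H\|>3\sqrt r\big)\le e^{-x}.$$
So any coupling satisfies (1).

Now let $r\le N$. The vector $(\sigma_k,\sigma_k',\sigma_k'')$ is bounded and centered, with identity covariance. Use [Z], and fill in Brownian bridges between the points $k/N$. This couples $\mathbf Z$ with $\mathbf W$ so that $\|\mathbf Z-\mathbf W\|\le\rho$, with $\rho\asymp r/\sqrt N$, outside an event of probability $O(Ne^{-r})$.

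Let $\mathcal G$ be the intersection of $\mathcal G_0$ with the event $\|\mathbf Z-\mathbf W\|\le\rho$. By Proposition 4.1, on $\mathcal G$,
$$|\Phi-V^*(\mathbf W)-\mathrm{const}|\le\Delta,\qquad\text{where }\Delta\asymp Kr/\sqrt N.\tag{4.1}$$
Since $K^2\le N/R$, we have $2\Delta\le r/8$ for large $R$.

Let $\mathbb P_1$ and $\mathbb P_2$ be the normalized reweightings of the coupling by $e^\Phi$ and $e^{V^*(\mathbf W)}$. Under $\mathbb P_1$, $Z$ has the law of $H^{(N)}$, by Theorem 1.1. Under $\mathbb P_2$, $W$ has law $\mu$. Lemma 4.2 gives $\mathbb P_i(\mathcal G^c)\le e^{-r/4}$ for $i=1,2$ and large $R$.

By (4.1), the odds of any event under $\mathbb P_1(\cdot\,|\,\mathcal G)$ are at most $e^{2\Delta}$ times its odds under $\mathbb P_2(\cdot\,|\,\mathcal G)$. Hence, for closed $\mathcal S$,
$$\begin{aligned}\mathbb P_1(Z\in\mathcal S)&\le\mathbb P_1(W\in\mathcal S^\rho\,|\,\mathcal G)+e^{-r/4}\\&\le\Theta_\Delta\big(\mathbb P_2(W\in\mathcal S^\rho\,|\,\mathcal G)\big)+e^{-r/4}\\&\le\Theta_\Delta(\mu(\mathcal S^\rho))+(1+e^{2\Delta})e^{-r/4}\\&\le\Theta_\Delta(\mu(\mathcal S^\rho))+e^{-x}/N .\end{aligned}$$

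The bound $\Theta_\Delta(p)\le p+\Delta$ now gives (3). Using Lemma 4.3 instead gives
$$\mathbb P_1(Z\in\mathcal S)\le\mu\big(\mathcal S^{\rho+\Gamma'_K\Delta}\big)+e^{-x}.$$
Since $r\lesssim K^2(\log N+x)$, Strassen's theorem yields (1).

If $\ell\le\sqrt N$, then $|u-\hat u|+|v-\hat v|\lesssim K/\sqrt N$. Replacing $V_{\hat u,\hat v}$ by $V_{u,v}$ then changes $V^*(\mathbf Z)$ on $\mathcal G_0$ by $O(K\sqrt{r/N})$. So the same proof applies to $\mu^\kappa_{u,v}$. $\square$

*Proof of Theorem 1.2 (2).* Let $n=\lceil\frac18\log N\rceil$. Consider $\lfloor N/n\rfloor$ consecutive intervals of length $n/N$ with endpoints in $N^{-1}\mathbb Z$. Over each of them, $H^{(N)}$ changes by at most $n/\sqrt N$.

For large $N$, a Brownian increment over one such interval exceeds $2n/\sqrt N$ with probability $1-\mathcal N(2\sqrt n)\ge N^{-1/3}$. By independence, the Wiener measure of the event that none does is at most $\exp(-N^{3/5})$. By Lemma 4.2, its $\mu$-measure is at most $e^{-\sqrt N}$ for $N\ge N_0(K)$. Off this event, $\|H^{(N)}-H\|\ge n/(2\sqrt N)$. $\square$

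*Proof of Theorem 1.2 (4).* Combine (3) with the continuity of $\mu^\kappa_{u,v}$ in its three parameters. $\square$

## 5. Proof of Proposition 4.1

Since $K^2\le N/R_0$, we may assume that $N$ is large, that $K/\sqrt N$ is small, and that $A,C\in[\frac12,2]$. Then (1.1) gives $\ell\lesssim1/(1-q)$. We will often use $|\theta|\lesssim K/\sqrt N$ and $K\le\sqrt r$. Put
$$a_k=q^{g_{k-1}},\qquad T=\frac1N\sum_{k=1}^Na_k,\qquad M=-\min_{0\le k\le N}g_k,\qquad a_*=q^{-M},$$
$$\bar w=\mathbb Ew_k=\tfrac14(1+b)(1+d)\in[\tfrac14,1],\qquad\zeta=\varepsilon\sqrt{Nr}.$$
Thus $x_k=a_kw_k$. Since $X$ is nondecreasing and $Y\ge0$, we have $X_N\ge M$. Linear interpolation moves $g$ by at most $1$, so
$$\sqrt N\,F_\kappa(G)=\varepsilon^{-1}\log T+O(1).\tag{5.1}$$

We first define $\mathcal G_0$ and then treat three ranges of $\varepsilon$. The small absolute constant $\zeta_0\le1$ that separates the last two ranges is fixed in Section 5.4.

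### 5.1 The good event

Let $\mathcal G_0$ be the event on which the following three conditions hold.

**(G1)** For $0\le i<j\le N$, the increments of $h,h',h''$ over $[i,j]$ are at most $\sqrt{2r(j-i)}$ in absolute value. The same then holds for $g$.

**(G2)** For both $\vartheta=\varepsilon r$ and $\vartheta=1$,
$$\Big|\sum_ka_k(w_k-\bar w)\Big|\le\frac\vartheta8NT+\frac{r\,a_*}\vartheta .$$

**(G3)** If $\zeta\le1$, then $\big|\sum_k(a_k-1)\sigma_k\big|\lesssim\zeta\sqrt{Nr}$, and likewise for $\sigma'$ and $\sigma''$.

Condition (G1) fails with probability $O(N^2e^{-r})$, by Hoeffding's inequality.

For (G2), note that $a_k$ is predictable and $w_k\in[0,1]$. So for each real $\lambda$,
$$\exp\Big(\lambda\sum_{j\le k}a_j(w_j-\bar w)-\frac{\lambda^2}8\sum_{j\le k}a_j^2\Big)$$
is a supermartingale. Apply Markov's inequality with $\lambda=\pm\vartheta q^m$ for every $m\in\{0,\dots,N\}$. Then select $m=M$ and use $a_k\le a_*$. The failure probability is $O(Ne^{-r})$.

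For (G3), apply Azuma's inequality to the martingale with increments $(a_k-1)\mathbf 1\{|g_{k-1}|\le\sqrt{2Nr}\}\,\sigma_k$, which are $O(\zeta)$. Under (G1) the indicators all equal $1$.

Hence $\mathbb P(\mathcal G_0^c)\lesssim N^2e^{-r}$. From now on we work on $\mathcal G_0$.

In the first two ranges we will prove that
$$\Lambda(\theta)=\mathrm{const}+\frac\theta\varepsilon\log T+O\Big(\frac{Kr}{\sqrt N}\Big).\tag{5.2}$$
This suffices there, with $y_1=y_2=0$. Indeed, (2.1), (5.1) and (5.2) give $\Phi=\mathrm{const}+V_{u,v}(G)+O(Kr/\sqrt N)$. When $\zeta\ge\zeta_0$, we also have
$$\frac\ell L\lesssim\frac1{(1-q)N}\lesssim\sqrt{r/N}.$$
So $V_{u,v}(G)-V_{\hat u,\hat v}(G)=O(Kr/\sqrt N)$.

### 5.2 The range $\varepsilon\ge1$

By (3.3), $\Lambda(\theta)=\theta\,\mathbf EX_N+O(\theta^2)$. Jensen's inequality and Lemma 3.1 give
$$M\le\mathbf EX_N\le\frac{\Lambda(\varepsilon)}\varepsilon\le\frac1\varepsilon\log\frac{1+Nq^{-M-1}}{1-e^{-1}}\le M+O(\log N).$$
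Moreover, $qa_*/N\le T\le a_*$, so $\varepsilon^{-1}\log T=M+O(\log N)$. This proves (5.2).

### 5.3 The range $\varepsilon<1$, $\zeta\ge\zeta_0$

Interpolate $\Lambda$ linearly at $0$ and $\varepsilon$. By (3.3),
$$\Big|\Lambda(\theta)-\frac\theta\varepsilon\Lambda(\varepsilon)\Big|\lesssim\frac{\theta^2}\varepsilon+|\theta|\lesssim\frac{K^2\sqrt r}{\zeta\sqrt N}+\frac K{\sqrt N}\lesssim\frac{Kr}{\sqrt N}.$$
By Lemma 3.1, $\Lambda(\varepsilon)=\mathrm{const}+\log S$. So (5.2) follows once we show that
$$\Big|\log\frac S{\bar wNT}\Big|\lesssim\varepsilon r.\tag{5.3}$$

By (G1), $g$ stays within $O(1/\varepsilon)$ of its minimum at all times within $1+1/(\varepsilon^2r)$ of a minimizer. Since $1/(\varepsilon^2r)=N/\zeta^2\lesssim N$, this gives the first bound in
$$NT\gtrsim\frac{a_*}{\varepsilon^2r},\qquad NT\gtrsim a_*\min\Big(N,\frac1\varepsilon\Big).\tag{5.4}$$
The second follows in the same way, because $g$ is $1$-Lipschitz. Note also that $-1\le c_1\lesssim1/\varepsilon$ and $a_*\ge1$.

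By (G2) with $\vartheta=\varepsilon r$ and the first bound in (5.4),
$$|S-\bar wNT|\lesssim\varepsilon r\,NT+a_*/\varepsilon\lesssim\varepsilon r\,NT .$$
This proves (5.3) when $\varepsilon r$ is below a small absolute constant.

Otherwise $\varepsilon N\ge\varepsilon r\gtrsim1$, so $1-\omega_{N-1}\ge1-q^{N-1}\gtrsim1$. Lemma 3.1 and $X_N\ge M$ then give $S\gtrsim a_*/\varepsilon$. By (G2) with $\vartheta=1$,
$$NT\lesssim S+ra_*\lesssim(1+\varepsilon r)S .$$
By the second bound in (5.4), $S\le c_1+NT\lesssim NT$. These two inequalities prove (5.3) in the remaining case.

### 5.4 The range $\zeta<\zeta_0$

Here $a_k=1+O(\zeta)$ and $T=1+O(\zeta)$. Also $\varepsilon\le N^{-1/2}$ and $\varepsilon\ell\lesssim1$. Put $s=\theta/\varepsilon$, and interpolate $\Lambda$ quadratically at $0,\varepsilon,2\varepsilon$. By (3.3), the error is $O(N|\theta|(|\theta|+\varepsilon)^2)=O(K^3/\sqrt N)$. Lemma 3.1 therefore gives
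$$\Lambda(\theta)=\mathrm{const}+s\log S+\frac{s(s-1)}2\log\Big(1-\frac{S_2}{S^2}\Big)+O\Big(\frac{Kr}{\sqrt N}\Big).\tag{5.5}$$

**Step 1: the term $\log S$.** Let $\lambda_+=\frac{1-b}{1+b}$ and $\lambda_-=\frac{1-d}{1+d}$. Then
$$w_k=\bar w(1-\lambda_+\sigma_k)(1-\lambda_-\sigma'_k),\qquad1-\omega=2\bar w(\lambda_++\lambda_-).$$
By (1.1),
$$\frac{2\lambda_+}{1-q}=\ell_+\Big(1+\lambda_+\frac{1-A}{1+A}\Big),\qquad\frac{2\lambda_-}{1-q}=\ell_-\Big(1+\lambda_-\frac{1-C}{1+C}\Big).\tag{5.6}$$
In particular, $\lambda_\pm$ and $1-\omega$ are $O(\varepsilon\ell)$. Define
$$\tilde L=N+\frac{c_1}{\bar w}=N+\frac{2(\lambda_++\lambda_-)}{1-q}-\frac1{\bar w}=L\big(1+O(K/\sqrt N)\big),\qquad p=\frac N{\tilde L}.$$
Then $|c_1|\lesssim\ell+1$ and $|1-p|\lesssim(\ell+1)/L$.

By (G3),
$$\frac S{\bar w\tilde L}=1+p(T-1)+e,\qquad e=\frac{-\lambda_+h_N-\lambda_-h'_N+\lambda_+\lambda_-h''_N}{\tilde L}+O\Big(\frac{\zeta^2\ell}L\Big).$$
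By (G1), $|e|\lesssim\zeta\ell/L$. Thus $S=\bar w\tilde L(1+O(\zeta))$. We fix $\zeta_0$ small enough that the factors $1+O(\zeta)$ here and above lie in $[\frac12,2]$. Then $S\asymp L$.

The function $p\mapsto\log(1+p(T-1))-p\log T$ vanishes at $p=1$ and has derivative $O(\zeta^2)$. Hence
$$\log S=\mathrm{const}+p\log T+e+O\big(\zeta^2(\ell+1)/L\big).$$
After division by $\varepsilon$, the error terms are $O(\varepsilon(\ell+1)r)=O(r)$. By (5.6),
$$p=\frac NL+O\Big(\frac K{\sqrt N}\Big),\qquad\frac{\lambda_\pm}{\varepsilon\tilde L}=\frac{\ell_\pm}{2L}+O\Big(\frac K{\sqrt N}\Big),\qquad y:=\frac{\lambda_+\lambda_-}{\varepsilon\tilde L}=O(1).$$
These coefficients multiply quantities of size $O(\sqrt{Nr})$. Using (5.1), we obtain
$$\frac{\log S}\varepsilon=\mathrm{const}+\sqrt N\Big[\frac NLF_\kappa(G)-\frac{\ell_+Z(1)+\ell_-Z'(1)}{2L}+yZ''(1)\Big]+O(r).\tag{5.7}$$

**Step 2: the quadratic term is nearly constant.** We claim that $S_2/S^2$ varies by $O(\varepsilon\zeta)$ over $\mathcal G_0$. Let $Q=\sum_k(1-x_k)^2$ and $L_0=N+2c_1-c_2$. Then $S_2=2S+Q-L_0$. Viewing $S_2/S^2$ as a function of $(S,Q)$, we have
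$$\partial_Q\frac{S_2}{S^2}=\frac1{S^2},\qquad\partial_S\frac{S_2}{S^2}=-\frac{2(S_2-S)}{S^3}.\tag{5.8}$$

Since $r\le N$, we have $\zeta\le\varepsilon L$. So $|1-x_k|\lesssim1-\omega+\zeta\lesssim\varepsilon L$. Also $c_2-c_1=-c_1(1-\omega)/(1+q)$. Hence
$$|S_2-S|\le\sum_kx_k|x_k-1|+|c_2-c_1|\lesssim\varepsilon L^2 .$$
This bound and $S\asymp L$ persist along the segment joining any two values of $(S,Q)$ from $\mathcal G_0$, because $S_2-S$ is affine in $(S,Q)$.

By Step 1, $S$ varies by $O(\zeta L)$. For $Q$, we have
$$Q=\sum_k(1-w_k)^2+O(N\zeta\,\varepsilon L).$$
Each $(1-w_k)^2$ is the same linear combination of $1,\sigma_k,\sigma_k',\sigma_k''$, with coefficients bounded by $(1-\omega)^2\lesssim\varepsilon^2L^2$. By (G1), $Q$ therefore varies by $O(\varepsilon\zeta L^2)$. The claim now follows from (5.8).

We have $|S_2|/S^2\lesssim1/L$, so $\log(1-S_2/S^2)$ also varies by $O(\varepsilon\zeta)$. Since $|s(s-1)|\lesssim K^2/(\varepsilon^2N)$, the quadratic term in (5.5) varies by
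$$O\big(K^2\sqrt{r/N}\big)=O\big(Kr/\sqrt N\big).$$

**Step 3: identifying the functional.** Insert (5.7) into (5.5) and (2.1). Use the identities
$$\hat u+\hat v=(u+v)\frac NL,\qquad\ell_+Z+\ell_-Z'=2\ell_+G+(\ell_--\ell_+)Z'.$$
The result is
$$\Phi=\mathrm{const}+V_{\hat u,\hat v}(G)+y_1Z'(1)+y_2Z''(1)+O(Kr/\sqrt N),$$
where $y_1=(u+v)(\ell_--\ell_+)/L$ and $y_2=-2(u+v)y$. Both are $O(K)$.

It remains to replace $G$ by $G-y_1\iota/2$ inside $V_{\hat u,\hat v}$. The derivative of $F_\kappa$ at $f$ in the direction $\phi$ is minus the mean of $\phi$ under the density proportional to $e^{-\kappa f}$. Differentiating in $\kappa$ shows that this mean differs from $\int_0^1\phi$ by at most $\kappa\|\phi\|\|f\|$. Hence
$$\Big|F_\kappa(f+\phi)-F_\kappa(f)+\int_0^1\phi\Big|\le\kappa\|\phi\|\big(\|f\|+\|\phi\|\big).$$
Take $f=G$ and $\phi=-y_1\iota/2$. We have
$$\kappa|y_1|\lesssim K\varepsilon\ell/\sqrt N\lesssim K/\sqrt N,\qquad\|G\|+|y_1|\lesssim\sqrt r .$$
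So the replacement changes $V_{\hat u,\hat v}$ by a constant plus $O(K^2\sqrt{r/N})=O(Kr/\sqrt N)$. This completes the proof of Proposition 4.1. $\square$
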